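# Short proofs for affine cellular algebras and their asymptotic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Koenig and Lomp proved five theorems about an affine cellular algebra $A$ and its asymptotic algebra $\hat A$. They concern the embedding $A\to\hat A$, restriction of torsionless modules, primitive spectra, a double centraliser property and homomorphisms between cell modules. We derive all five from the action of $A$ on its cell modules. The longest step, the comparison of primitive spectra, is reduced to the choice of one maximal left ideal. It needs no action of the centre, no localisation and no finiteness argument.

**Contents.** 1. Introduction. 2. Cell modules and swich matrices. 3. Homomorphisms between layers. 4. The embedding and the double centraliser. 5. Restriction and primitive spectra. 6. An example and a comparison of methods.

## 1. Introduction

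This note gives short, self-contained proofs of the main results of Carvalho, Koenig and Lomp [CKL]. Their article has five main theorems, and we prove each of them in the strongest form stated there.

Cellular algebras were defined by Graham and Lehrer [GL]. Koenig and Xi [KX] generalised them by allowing each layer of the cell chain its own commutative coefficient ring. A layer is then a matrix ring with a product $x*y=x\psi y$, for a fixed *swich matrix* $\psi$. The product of the corresponding ordinary matrix rings is the asymptotic algebra. Simple modules were classified in [KX], and embeddings into the asymptotic algebra were obtained by Carvalho, Koenig, Lomp and Shalile [CKLS]. The proofs in [CKL] build on both articles.

Let $A$ be affine cellular with cell chain $0=J_0\subset\dots\subset J_n=A$. Write $L_i=J_i/J_{i-1}$ for the layers, $B_i$ for their coefficient rings, $\Delta_i$ for the cell modules and $\psi_i$ for the swich matrices. Call $L_i$ *regular* if $\det\psi_i$ is not a zero-divisor in $B_i$. The action of $A$ on its cell modules defines a homomorphism $\theta:A\to\hat A$. The results of [CKL] are as follows.

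**Theorem A** (Theorem 4). *If all layers are regular, then $\theta$ is injective. Its components are given by isomorphisms between the rings $\operatorname{End}((L_i)_A)$ and the matrix factors of $\hat A$.*

**Theorem B** (Theorem 7). *If all layers are regular and idempotent, then restriction along $\theta$ is fully faithful on torsionless $\hat A$-modules.*

The next result uses a notion of Baum and Nistor [BN], and leads in [CKL] to an application to periodic cyclic homology.

**Theorem C** (Theorem 11). *The map $\theta$ is weakly spectrum preserving if and only if all layers are idempotent.*

In [CKL] the layers are assumed regular here, which is unnecessary. The argument given there for "only if" examines the cell filtration, whereas the definition permits arbitrary filtrations. Our proof covers all of them.

The remaining two results concern cell modules.

**Theorem D** (Theorem 6). *If all layers are regular and idempotent, then $\hat A$ is the double centraliser of the faithful $A$-module $\bigoplus_i\Delta_i$. The double centraliser of any finite direct sum of cell modules is the product of the corresponding factors of $\hat A$.*

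**Theorem E** (special case of Theorem 3). *If all layers are regular and idempotent and all $B_i$ are domains, then non-zero endomorphisms of cell modules are injective, and $\operatorname{Hom}_A(\Delta_i,\Delta_j)=0$ for $i\ne j$.*

The main simplification is the proof of Proposition 9, which yields Theorem C. In addition, Theorems B, D and E all follow from a single lemma. No result of [CKL], [CKLS] or [KX] is used. The final section gives an example, compares the proofs and identifies the ideas taken from earlier work.

## 2. Cell modules and swich matrices

This section extracts from the definition the one identity on which the proofs rest. Modules are left modules unless stated otherwise. A product of subsets means the additive span of the products, and $0$ counts as a zero-divisor.

We need only the following part of the definition of an affine cellular algebra [KX, Definition 2.1]. The unital ring $A$ has a chain of ideals $0=J_0\subset\dots\subset J_n=A$. For each $i$ there are:

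- a commutative unital ring $B_i$;
- an $A$-$B_i$-bimodule $\Delta_i$ and a $B_i$-$A$-bimodule $\Delta_i'$, both free of finite rank $d_i$ over $B_i$;
- an $A$-bimodule isomorphism $\alpha_i:L_i=J_i/J_{i-1}\to\Delta_i\otimes_{B_i}\Delta_i'$.

We also regard $\alpha_i$ as a map on $J_i$, with kernel $J_{i-1}$.

Write the elements of $\Delta_i$ as columns and those of $\Delta_i'$ as rows, so that the tensor product is $S_i=M_{d_i}(B_i)$. An element $a\in A$ acts on columns by a matrix $\theta_i(a)$ and on rows by a matrix $\theta_i'(a)$. Thus $\theta_i:A\to S_i$ is a ring homomorphism, and
$$\alpha_i(ax)=\theta_i(a)\alpha_i(x),\qquad \alpha_i(xa)=\alpha_i(x)\theta_i'(a)\qquad(a\in A,\ x\in J_i).\tag{1}$$

Choose $e_i\in J_i$ with $\alpha_i(e_i)=1$ and put $\psi_i=\theta_i'(e_i)$. Computing $\alpha_i(xe_i)$ by both rules in (1) gives
$$\theta_i(x)=\alpha_i(x)\psi_i\qquad(x\in J_i).\tag{2}$$
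In particular,
$$\theta_i(J_{i-1})=0,\qquad \theta_i(J_i)=S_i\psi_i.\tag{3}$$

By (1) and (2), $\alpha_i(xy)=\alpha_i(x)\psi_i\alpha_i(y)$ for $x,y\in J_i$. So $\psi_i$ is the swich matrix, and $\alpha_i$ identifies the ring $L_i$ with $S_i$ under the product $x*y=x\psi_iy$. Hence $L_i$ is idempotent precisely when $S_i\psi_iS_i=S_i$.

**Definition 1.** The *asymptotic algebra* is $\hat A=S_1\times\dots\times S_n$, and $\theta=(\theta_1,\dots,\theta_n):A\to\hat A$. Modules over $S_i$ or $\hat A$ are regarded as $A$-modules through $\theta_i$ or $\theta$. A module is *torsionless* if it embeds into a free module.

We use three textbook facts about $S=M_d(B)$, with $B$ commutative.

**(F1)** The adjugate $\psi^+$ of $\psi\in S$ satisfies $\psi\psi^+=\psi^+\psi=\det\psi$. So if $\det\psi$ is not a zero-divisor, then $\psi$ is not a zero-divisor on either side, and it acts injectively on every torsionless $S$-module.

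**(F2)** The column module and the row module of $S$ both have endomorphism ring $B$. The primitive ideals of $S$ are exactly its maximal ideals.

**(F3)** If $\det\psi$ is a zero-divisor, then $\psi v=0$ for some non-zero column $v$. This is McCoy's theorem; see [Br, Theorem 9.1]. It is used only for one implication in Theorem 3(2).

## 3. Homomorphisms between layers

In this section we compute $A$-linear maps between modules over the factors of $\hat A$, and deduce Theorem E.

**Lemma 2.** *Let $X$ be an $S_i$-module, $Y$ an $S_j$-module and $f:X\to Y$ an $A$-linear map.*

*(a) If $i<j$ and $L_i$ is idempotent, then $f=0$.*

*(b) If $i=j$ and $L_i$ is idempotent, then $f$ is $S_i$-linear.*

*(c) If $i>j$, $L_j$ is regular and $Y$ is torsionless, then $f=0$.*

*Proof.* We use (3) throughout. If $L_i$ is idempotent, then $J_iX=S_i\psi_iS_iX=X$.

(a) We have $f(X)=J_if(X)\subseteq J_iY=0$.

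(b) The map $f$ commutes with the left ideal $S_i\psi_i=\theta_i(J_i)$. So $f(stx)=stf(x)=sf(tx)$ for $s\in S_i$, $t\in S_i\psi_i$ and $x\in X$. The elements $tx$ span $X$.

(c) We have $\psi_jf(X)\subseteq J_jf(X)=f(J_jX)=0$. Now apply (F1). ∎

**Theorem 3** (Theorem E). *Fix $i$.*

1. *If $L_i$ is idempotent, then $\operatorname{Hom}_A(\Delta_i,\Delta_j)=0$ for all $j>i$, and $\operatorname{End}_A(\Delta_i)=B_i$. In this case all non-zero endomorphisms of $\Delta_i$ are injective if and only if $B_i$ is a domain.*
2. *The layer $L_i$ is regular if and only if $\operatorname{Hom}_A(\Delta_j,\Delta_i)=0$ for all $j>i$.*

*Proof.* The column module $\Delta_i$ is a direct summand of $S_i$, so it is torsionless. A scalar acts injectively on it exactly when it is not a zero-divisor. Lemma 2 and (F2) therefore give part 1 and the "only if" of part 2.

If $L_i$ is not regular, (F3) gives $0\ne v\in\Delta_i$ with $J_iv=S_i\psi_iv=0$. Let $j$ be least with $J_jv\ne0$. Then $j>i$, and $x\mapsto xv$ is a non-zero $A$-linear map from $L_j\cong\Delta_j^{d_j}$ to $\Delta_i$. ∎

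## 4. The embedding and the double centraliser

This section proves Theorems A and D, and checks that $\theta$ is the map considered in [CKL].

**Theorem 4** (Theorem A). *Suppose that all layers are regular. Then $\theta$ is injective, and $\theta_i(a)=\alpha_i(ae_i)$. Moreover, $f\mapsto\alpha_i(f(e_i+J_{i-1}))$ is a ring isomorphism $\operatorname{End}((L_i)_A)\to S_i$ that sends left multiplication by $a$ to $\theta_i(a)$.*

*Proof.* Given $a\neq0$, let $i$ be least with $a\in J_i$. Then $\alpha_i(a)\ne0$, so $\theta_i(a)=\alpha_i(a)\psi_i\ne0$ by (2) and (F1). The formula for $\theta_i(a)$ is (1) with $x=e_i$.

For the last assertion, identify $L_i$ with $(S_i,*)$ and put $\delta=\det\psi_i$. By (1), ordinary left multiplication by a matrix is right $A$-linear. Conversely, a right $A$-linear map $f$ satisfies $f(x*y)=f(x)*y$, so
$$\delta f(z)=f(z*\psi_i^+)=f(1*(\psi_i^+z))=\delta f(1)z.$$
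Cancelling $\delta$ shows that $f$ is left multiplication by the matrix $f(1)$. ∎

**Remark 5.** If in addition $L_m$ is a faithful left $A/J_{m-1}$-module, then $\ker\theta_m=J_{m-1}$. The same argument then shows that $(\theta_1,\dots,\theta_m)$ is injective. This is the smaller embedding noted in [CKL, Section 4].

**Theorem 6** (Theorem D). *Suppose that all layers are regular and idempotent. Let $\Lambda\subseteq\{1,\dots,n\}$ and $M=\bigoplus_{i\in\Lambda}\Delta_i^{m_i}$, with all $m_i\geq1$. Let $T=\operatorname{End}_A(M)$ act on the right. Then*
$$T=\operatorname{End}_{\hat A}(M)=\prod_{i\in\Lambda}M_{m_i}(B_i),\qquad \operatorname{End}(M_T)=\prod_{i\in\Lambda}S_i .$$
*These two rings are each other's centralisers on $M$, and the natural map $A\to\operatorname{End}(M_T)$ is $(\theta_i)_{i\in\Lambda}$. For $\Lambda=\{1,\dots,n\}$ this map is the embedding $\theta:A\to\hat A$, and $M$ is faithful.*

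*Proof.* Lemma 2 gives $T=\operatorname{End}_{\hat A}(M)$. View $\Delta_i^{m_i}$ as the set of $d_i\times m_i$ matrices over $B_i$. Over $S_i$ it is a sum of $m_i$ column modules, so (F2) gives the formula for $T$. Over $M_{m_i}(B_i)$ it is a sum of $d_i$ row modules, so (F2) gives the formula for $\operatorname{End}(M_T)$. The rest follows from the definition of $\theta_i$ and Theorem 4. ∎

## 5. Restriction and primitive spectra

This section proves Theorems B and C. The first is another instance of Lemma 2.

**Theorem 7** (Theorem B). *Suppose that all layers are regular and idempotent. Then $\operatorname{Hom}_A(X,Y)=\operatorname{Hom}_{\hat A}(X,Y)$ for every $\hat A$-module $X$ and every torsionless $\hat A$-module $Y$.*

*Proof.* Write $X=\bigoplus X_i$ and $Y=\bigoplus Y_j$ according to the factors of $\hat A$. Each $Y_j$ is torsionless over $S_j$. By Lemma 2, the component $X_i\to Y_j$ of an $A$-linear map is zero for $i\ne j$ and $S_i$-linear for $i=j$. ∎

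We turn to spectra. A module $E\neq0$ over a possibly non-unital ring $R$ is *simple* if $Re=E$ for all $0\neq e\in E$. The annihilators of simple modules are the *primitive ideals*. They are proper ideals, and they form the set $\operatorname{Prim}R$.

**Definition 8** ([BN]). A homomorphism $\varphi:R\to S$ is *spectrum preserving* if, for each $P\in\operatorname{Prim}S$, exactly one primitive ideal of $R$ contains $\varphi^{-1}(P)$, and this assignment is a bijection $\operatorname{Prim}S\to\operatorname{Prim}R$.

It is *weakly spectrum preserving* if there are chains of ideals $0=K_0\subseteq\dots\subseteq K_l=R$ and $0=I_0\subseteq\dots\subseteq I_l=S$ with $\varphi(K_r)\subseteq I_r$, such that all induced maps $K_r/K_{r-1}\to I_r/I_{r-1}$ are spectrum preserving.

The following proposition is the central step.

**Proposition 9.** *Let $S$ be any unital ring and let $\psi\in S$ satisfy $S\psi S=S$. Let $R$ be $S$ with the product $x*y=x\psi y$, and let $\varphi:R\to S$ be the homomorphism $x\mapsto x\psi$. For an ideal $P$ of $S$ put $P^*=\{x:\psi x\psi\in P\}$.*

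*(a) $\operatorname{Prim}R=\{P^*:P\in\operatorname{Prim}S\}$.*

*(b) For ideals $P,Q$ of $S$, we have $\varphi^{-1}(P)\subseteq Q^*$ if and only if $P\subseteq Q$.*

*Consequently, if all primitive ideals of $S$ are maximal, then $\varphi$ is spectrum preserving, with bijection $P\mapsto P^*$.*

*Proof.* Regard $S$-modules as $R$-modules through $\varphi$.

(a) Let $V$ be a simple $S$-module with annihilator $P$. The $R$-submodule $V_0=\{v:\psi v=0\}$ is proper, because $S\psi V=V$. Each $v\notin V_0$ satisfies $R\cdot v=S\psi v=V$. Hence $V/V_0$ is the unique simple quotient of the $R$-module $V$. Its annihilator is $\{x:\psi x\psi V=0\}=P^*$.

It remains to show that every simple $R$-module $E$ is a quotient of some such $V$. Since $E=Re$ for any $e\ne0$, we have $E\cong S/N$ for a maximal $R$-submodule $N$ of $S$. The left ideal $S\psi N$ of $S$ lies in $N$, so it is proper. Choose a maximal left ideal $M$ of $S$ containing it. Then
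$$S\psi(M+N)\subseteq M\ne S=S\psi S.\tag{4}$$
So the $R$-submodule $M+N$ is proper, which forces $M\subseteq N$. Thus $E$ is a quotient of $V=S/M$.

(b) If $P\subseteq Q$, then $x\psi\in P$ implies $\psi x\psi\in Q$. Conversely, suppose $\varphi^{-1}(P)\subseteq Q^*$. Since $P\subseteq\varphi^{-1}(P)$, we get
$$P=(S\psi S)P(S\psi S)=S(\psi P\psi)S\subseteq Q.$$

Finally, for maximal ideals $P$ and $Q$, part (b) says that $\varphi^{-1}(P)\subseteq Q^*$ exactly when $P=Q$. With (a), this gives both the uniqueness and the bijectivity in Definition 8. ∎

This is all that the "if" direction of Theorem C requires. To handle arbitrary filtrations in the converse we need a standard fact, whose proof we include.

**Lemma 10.** *Let $K$ be an ideal of a ring $C$. Then $Q\mapsto Q\cap K$ is a bijection from $\{Q\in\operatorname{Prim}C:K\not\subseteq Q\}$ to $\operatorname{Prim}K$. Each such $Q$ equals $\{c\in C:cK\subseteq Q\cap K\}$.*

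*Proof.* Let $E$ be a simple $C$-module whose annihilator $Q$ does not contain $K$. The submodule $\{e:Ke=0\}$ is proper, hence zero. So $E$ is simple over $K$, with annihilator $Q\cap K$. The equality $KE=E$ gives the formula for $Q$, and hence injectivity.

Conversely, a simple $K$-module $E=Ke$ extends to a simple $C$-module by $c(xe)=(cx)e$. This is well defined, since $xe=0$ implies $K(cx)e=0$ and thus $(cx)e=0$. ∎

Given a finite chain of ideals $(K_r)$ from $0$ to $C$, say that $Q\in\operatorname{Prim}C$ has *level* $r$ if $K_{r-1}\subseteq Q$ and $K_r\not\subseteq Q$. Lemma 10, applied in $C/K_{r-1}$, identifies the primitive ideals of level $r$ with $\operatorname{Prim}(K_r/K_{r-1})$.

**Theorem 11** (Theorem C). *For every affine cellular algebra $A$, the map $\theta:A\to\hat A$ is weakly spectrum preserving if and only if all layers are idempotent.*

*Proof.* By (2), $\theta_i$ induces the map $\varphi_i:L_i=(S_i,*)\to S_i$ given by $x\mapsto x\psi_i$.

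Suppose that all layers are idempotent, and put $I_i=S_1\times\dots\times S_i\subseteq\hat A$. Then $\theta(J_i)\subseteq I_i$ by (3). The induced maps on subquotients are the $\varphi_i$, which are spectrum preserving by Proposition 9 and (F2).

Conversely, let $(K_r)$ and $(I_r)$ be any chains as in Definition 8. Level by level, they give a bijection $\beta:\operatorname{Prim}\hat A\to\operatorname{Prim}A$. If $P$ has level $r$, then $\theta^{-1}(P)K_r\subseteq\theta^{-1}(P)\cap K_r\subseteq\beta(P)$. The formula in Lemma 10 therefore yields $\theta^{-1}(P)\subseteq\beta(P)$. Identifying $\operatorname{Prim}\hat A$ with $\bigsqcup_i\operatorname{Prim}S_i$, this reads
$$\theta_i^{-1}(P)\subseteq\beta(P)\qquad(P\in\operatorname{Prim}S_i).\tag{5}$$

Now use the cell chain to identify $\operatorname{Prim}A$ with $\bigsqcup_i\operatorname{Prim}L_i$. We show by descending induction on $i$ that $L_i$ is idempotent and that $\beta(\operatorname{Prim}S_i)=\operatorname{Prim}L_i$.

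Assume both statements for all larger indices, and let $P\in\operatorname{Prim}S_i$. By (3) and (5), $\beta(P)$ contains $J_{i-1}$, so its level in the cell chain is at least $i$. All ideals of higher level are already images under the injective map $\beta$, so the level is $i$. By (5), the corresponding primitive ideal of $L_i$ contains $\varphi_i^{-1}(P)$. Hence $\varphi_i^{-1}(P)\ne L_i$, that is, $\psi_i\notin P$.

Thus $\psi_i$ lies in no maximal ideal of $S_i$, and $S_i\psi_iS_i=S_i$. Proposition 9 now shows that $\beta(P)=P^*$ and that these ideals exhaust $\operatorname{Prim}L_i$. ∎

## 6. An example and a comparison of methods

We first illustrate Proposition 9 and then relate the proofs to earlier work.

### 6.1. An explicit example

Take $S=M_2(\mathbb Z)$ and $\psi=\operatorname{diag}(1,2)$. This is the lowest layer of the integral Schur algebra $S_{\mathbb Z}(2,2)$, as described in [CKL, Section 3]. The simple $S$-modules are the spaces $V=\mathbb F_p^2$, with annihilators $P=M_2(p\mathbb Z)$.

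For odd $p$ we have $V_0=0$ and $P^*=P$. For $p=2$ the space $V_0$ is a line, and $P^*$ consists of the matrices with even upper left entry. The ideal $\varphi^{-1}(P)$ is strictly smaller, since it consists of the matrices with even first column. So a simple module need not stay simple under restriction, and it is the unique simple quotient that gives the bijection.

### 6.2. Comparison with earlier proofs

**Theorem C.** The construction $V\mapsto V/V_0$ is due to Koenig and Xi [KX, Theorem 3.10], for algebras finitely generated over their centre. The formula for $P^*$ is taken from [CKL, Section 5]. The difficult part is to show that every simple $R$-module $E=S/N$ arises in this way. Following [KX], the proof in [CKL] has four steps:

1. It shows that $N$ is stable under the centre of $S$, so that $E$ is a finitely generated module over the centre.
2. It finds a maximal ideal $\mathfrak m$ of the centre annihilating $E$, by localisation and Nakayama's lemma.
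3. It decomposes $M_d(B/\mathfrak m)$ into simple modules.
4. It determines the kernel of the map from a suitable summand to $E$.

Here these steps are replaced by the choice of $M$ and line (4), which work over any unital ring. Injectivity of $P\mapsto P^*$ and uniqueness of the primitive ideal above $\varphi^{-1}(P)$ have separate proofs in [CKL]. Both now follow from Proposition 9(b).

Correspondences like Proposition 9(a) are classical for Morita contexts [Am, NW], so the contribution is the direct proof and not the statement. The rings $(S,*)$ with $S\psi S=S$ also appear, as homotopes, in [BZ]. The descending induction in Theorem 11 is a triangularity argument of the kind familiar from Lusztig's work on cells [Lu].

**Theorem A.** In [CKL], the map into $\hat A$ is constructed through the computation of $\operatorname{End}((L_i)_A)$ in [CKLS], and is later identified with the action on cell modules. Starting from that action makes injectivity immediate from (2). The adjugate computation in Theorem 4 is adapted from [CKLS, Section 2] and serves only to match the two descriptions.

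**Theorems B, D and E.** The calculations in Lemma 2 are not new. Parts (a) and (b) go back to [GL, Proposition 2.6] and [CKLS, Proposition 2.2], and all three parts occur in [CKL], as does the argument for the converse in Theorem 3(2). In [CKL] such calculations are carried out once for cell modules and again for torsionless modules, supported by a list of equivalent regularity conditions. Since cell modules are torsionless $\hat A$-modules, it suffices to do them once.
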